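\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,sectsty,palatino}

\def\mc#1{\mathcal{#1}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\sm{\smallsetminus}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Lie}{Lie}
\def\id{\mathrm{id}}

\newtheorem*{main}{Main Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\sectionfont{\centering\scshape\normalsize}
\subsectionfont{\bfseries\normalsize}
\numberwithin{equation}{subsection}

\begin{document}

\begin{center}\large\scshape
A direct approach to the Aubert and Bernstein involutions
\end{center}
\begin{center}
Claude\\
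Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Cheng and Kaletha on the Aubert and Bernstein dualities of a possibly disconnected reductive $p$-adic group. The connected case is not assumed. We compute the Jacquet modules of Aubert's complex by one integral, deduce from this that her functor is an involution on all smooth representations, and compare it with Bernstein's functor using the Cartan decomposition. Four of the original identities need a correction by a sign character, as we show by examples.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $F$ be a non-archimedean local field and $\tilde G$ an affine algebraic $F$-group with reductive identity component $G$. The category $\mc R(\tilde G)$ of smooth complex representations of $\tilde G(F)$ of finite length carries two dualities. The covariant one, $D_A^{\tilde G}$, is the top cohomology of a complex made of parabolic inductions of Jacquet modules. The contravariant one, $D_B^{\tilde G}$, is given by $\Ext$ into the Hecke algebra. For connected groups they are due to Aubert \cite{Aub95} and Bernstein \cite{Ber92}, respectively. Cheng and Kaletha \cite{CK26} defined them in general, and their main result is a list of eight properties.

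To state it, let $\tilde P=\tilde MU$ be a parabolic subgroup of $\tilde G$ with opposite $\tilde P^-$, and let $M$ be the identity component of $\tilde M$. Write $\omega_M:\tilde M(F)/M(F)\to\{\pm1\}$ for the determinant of the action on the lattice of $F$-rational characters of $M$. In particular we have $\omega_G$.

\begin{main}
There are isomorphisms of functors as follows, and (6) holds.
\begin{enumerate}
\item $(D_A^{\tilde G})^2\cong\id\cong(D_B^{\tilde G})^2$.
\item $D_A^{\tilde G}(\pi^\vee)\cong D_A^{\tilde G}(\pi)^\vee$ and $D_B^{\tilde G}(\pi^\vee)\cong D_B^{\tilde G}(\pi)^\vee$.
\item $D_B^{\tilde G}(\pi)\cong\omega_G\otimes D_A^{\tilde G}(\pi^\vee)$.
\item $D_A^{\tilde G}(i_{\tilde P}\sigma)\cong i_{\tilde P^-}(\omega_G\omega_M\otimes D_A^{\tilde M}\sigma)$ and $D_B^{\tilde G}(i_{\tilde P}\sigma)\cong i_{\tilde P^-}(D_B^{\tilde M}\sigma)$.
\item $r_{\tilde P^-}(D_A^{\tilde G}\pi)\cong\omega_G\omega_M\otimes D_A^{\tilde M}(r_{\tilde P}\pi)$ and $r_{\tilde P}(D_B^{\tilde G}\pi)\cong D_B^{\tilde M}(r_{\tilde P}\pi)$.
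\item If $\pi$ is irreducible, so are $D_A^{\tilde G}(\pi)$ and $D_B^{\tilde G}(\pi)$.
\item $D_A^{\tilde G}(\pi)\cong\pi$ and $D_B^{\tilde G}(\pi)\cong\omega_G\otimes\pi^\vee$ for supercuspidal $\pi$.
\item $D_A^{\tilde G}(\pi)|_G\cong D_A^G(\pi|_G)$ and $D_B^{\tilde G}(\pi)|_G\cong D_B^G(\pi|_G)$.
\end{enumerate}
\end{main}

The groups, categories and functors are exactly those of \cite{CK26}, but the list there omits $\omega_G$ and $\omega_M$. The two lists agree when these characters are trivial, for instance for connected groups. In general each of the four identities in which they occur is false without them, see \S\ref{sub:signs}. What we prove is therefore the corrected statement, in full generality.

The proof in \cite{CK26} builds on the connected case. It uses Aubert's exactness and irreducibility theorems, Bernstein's theorem on $D_B^G$, and property (3) for $G$, which Bernstein, Bezrukavnikov and Kazhdan \cite{BBK18} proved with the wonderful compactification (earlier approaches through the building are in \cite{SS97,Bez04}). The proof in \cite{BBK18} is then checked for equivariance. Property (2), and with it the involutivity of $D_A^{\tilde G}$, comes from a lifting lemma of \cite{YS26} and a study of the effect of $D_B^{\tilde G}$ on the maps of both adjunctions. A different line of work describes Aubert duality by involutions of Hecke algebras, see \cite{Kat93}, \cite{Qin25} and \cite[\S8]{TU26}.

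We assume none of these results. Our argument starts from the textbook facts of \S\ref{sub:facts} and has three steps. It is phrased in terms of $D=\omega_G\otimes D_A^{\tilde G}$.

First, we write Aubert's complex as a space of functions on the set of all parabolic subgroups of $G$, so that the action of $\tilde G$ is evident. Integration over a unipotent radical gives $r_PD\cong Dr_{P^-}$ (Proposition \ref{pro:res}). This refines Aubert's identity in the Grothendieck group and rests on the same kind of cancellation as her work. Its analog for finite groups is due to Cabanes and Rickard \cite{CR01}.

Second, we prove $D^2\cong\id$ on all smooth representations, with no reference to $D_B$ (Theorem \ref{thm:square}). This is the main new step. The first step, applied twice, gives isomorphisms $r_PD^2\cong r_P$, and we have to glue them. By Bernstein's method of deforming the inducing data, the obstruction is that certain scalars $c(P)$ might depend on $P$. But $c(P)$ and $c(P^-)$ have the form $ab$ and $ba$. This settles corank one, and the general case follows by Fubini's theorem.

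Third, we prove (3) (Theorem \ref{thm:ext}). Here we follow \cite{BBK18}: the resolution of the Hecke algebra by germs at infinity and the power series argument of Lemma \ref{lem:ext} are theirs. We replace the compactification and the specialization to normal cones by the elementary Lemma \ref{lem:germ}. We also keep the central directions, which is where $\omega_G$ comes from. The remaining properties, including (2), are then formal.

The paper is arranged as follows. In \S\ref{sec:review} we list what is quoted. The first two steps occupy \S\ref{sec:aub}. The third step and the proof of the Main Theorem are in \S\ref{sec:coh}. In \S\ref{sec:ex} we give the examples, and explain why we do not assert the separate uniqueness statements of \cite{CK26}. We do not revisit the character computations of that paper.

\section{Review of standard results} \label{sec:review}

\subsection{Notation}

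All algebraic groups are defined over $F$, and we use the same letter for a group and its $F$-points. The category of all smooth representations of $\tilde G$ is $\mc M(\tilde G)$. We write $\Ind$ and $\ind$ for unnormalized smooth and compact induction, and $\pi_U$ for coinvariants.

For a parabolic subgroup $P\subset G$ let $U_P$ be its unipotent radical, $X^*(P)$ its lattice of $F$-rational characters, and $d(P)$ the rank of this lattice. Put
\[ \omega_P=\C\otimes\textstyle\bigwedge^{d(P)}X^*(P). \]
This line has two integral generators $\pm o$, and $o\otimes o$ trivializes $\omega_P\otimes\omega_P$. Let $\mc P(M)$ be the set of parabolic subgroups with Levi factor $M$. For $P\in\mc P(M)$ we have $X^*(P)=X^*(M)$, so we may write $d(M)$ and $\omega_M$.

A parabolic subgroup of $\tilde G$ is an algebraic subgroup $\tilde P$ for which $P=\tilde P\cap G$ is parabolic. If $P=MU$, then $\tilde P=\tilde MU$ with $\tilde M=N_{\tilde P}(M)$, and $\tilde P^-=\tilde MU^-$. With $\delta_P(x)=|\det(\mathrm{Ad}(x)|\Lie U)|$ we put
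\[ r_{\tilde P}\pi=\delta_P^{-1/2}\otimes\pi_U,\qquad i_{\tilde P}\sigma=\Ind_{\tilde P}^{\tilde G}(\delta_P^{1/2}\otimes\sigma). \]
These functors are exact, $r_{\tilde P}$ is left adjoint to $i_{\tilde P}$, and $i_{\tilde P}$ commutes with the contragredient, by the general theory of \cite[\S2]{BZ76}. On $\tilde M$ we have $\delta_{P^-}=\delta_P^{-1}$.

We fix a minimal parabolic subgroup $P_0$ with Levi factor $M_0$, and let $S\subset X^*(M_0)\otimes\Q$ be the set of simple relative roots. The standard parabolic subgroup whose Levi factor has simple roots $J\subset S$ is $P_J$. The normalizer $\tilde N$ of $(M_0,P_0)$ in $\tilde G$ permutes $S$, and $\tilde G=G\tilde N$.

\subsection{Four facts about connected groups} \label{sub:facts}

Let $\mc M^d(G)$ consist of the representations whose irreducible subquotients have supercuspidal support on Levi subgroups $M$ with $d(M)=d$. Let $M^1$ be the intersection of the kernels of the unramified characters of $M$.

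\begin{fct}[Bernstein; {\cite[VI.6, VI.7, VI.10.1]{Ren10}, \cite[Theorem 29]{Ber92}}] \label{fct:ber}
\leavevmode
\begin{enumerate}
\item $\mc M(G)=\prod_d\mc M^d(G)$, and $i_P$ and $r_P$ preserve the index $d$. The functor $r_P$ preserves finite generation and finite length.
\item Every object of $\mc M^d(G)$ is a quotient of a direct sum of representations $i_P(\sigma\otimes\C[M/M^1])$, with $d(M)=d$, $P\in\mc P(M)$, and $\sigma$ irreducible supercuspidal.
\item $\mc M(G)$ is locally noetherian and has finite cohomological dimension.
\end{enumerate}
\end{fct}

If $\pi\in\mc M^d(G)$, then $r_P\pi=0$ for $d(P)>d$. By looking at an irreducible subquotient we also see that
\begin{equation} \label{eq:detect}
r_P\pi=0\text{ for all $P$ with }d(P)=d\quad\Longrightarrow\quad\pi=0.
\end{equation}
The decomposition in (1) is stable under automorphisms of $G$, so it induces a decomposition $\mc M(\tilde G)=\prod_d\mc M^d(\tilde G)$.

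\begin{fct}[Geometric lemma; {\cite[2.12, 5.2]{BZ77}}] \label{fct:geo}
Let $P\in\mc P(M)$, let $\sigma$ be a smooth representation of $M$ whose proper Jacquet modules vanish, and let $d(P')=d(M)$. Then $r_{P'}i_P\sigma=0$ unless $P'$ is conjugate to a member of $\mc P(M)$. For $P'\in\mc P(M)$ it has a filtration, functorial in $\sigma$, with graded pieces $w\sigma$, $w\in N_G(M)/M$.
\end{fct}

\begin{fct}[Casselman; {\cite[\S4.2]{Cas95}, \cite[VI.9.6]{Ren10}}] \label{fct:cas}
Let $\pi\in\mc R(G)$ and $P=MU$. Let $z$ be an element of the split center of $M$ that strictly contracts $U^-$. For $\lambda\in\pi^\vee$ there is a unique $\bar\lambda\in(\pi_{U^-})^\vee$ such that, for each $v\in\pi$, we have $\lambda(z^nv)=\bar\lambda(z^nv)$ for $n\gg0$. The map $\lambda\mapsto\bar\lambda$ does not depend on $z$, and induces an isomorphism $(\pi^\vee)_U\to(\pi_{U^-})^\vee$.
\end{fct}

If $\pi\in\mc R(\tilde G)$, this isomorphism commutes with $\tilde M$ by its uniqueness. Hence
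\begin{equation} \label{eq:cas}
r_{\tilde P}(\pi^\vee)\cong(r_{\tilde P^-}\pi)^\vee.
\end{equation}

Let $K_0$ be a special maximal compact subgroup in good position with respect to $M_0$. Put $M_0^+=\{a\in M_0:|\alpha(a)|\geq1\text{ for all }\alpha\in S\}$.

\begin{fct}[Bruhat--Tits; {\cite[4.4.3, 4.4.4]{BrT72}, \cite[V.5]{Ren10}}] \label{fct:car}
We have $G=P_0K_0=K_0M_0^+K_0$. For $\xi\in X^*(M_0)\otimes\Q$ the function
\[ h_\xi^G(kak')=\log|\xi(a)|\qquad(k,k'\in K_0,\ a\in M_0^+) \]
is well defined, and $h^G_\xi(xgy)-h^G_\xi(g)$ is bounded for $g\in G$ and $x,y$ in a compact set. The same holds for a standard Levi subgroup $M$ with $K_0\cap M$. There are arbitrarily small open normal subgroups $K\subset K_0$ with an Iwahori factorization $K=K_{U^-}K_MK_U$ for each standard $P=MU$, where $K_H=K\cap H$.
\end{fct}

\section{The Aubert involution} \label{sec:aub}

\subsection{Definition of the complex}

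Let $\mc T_G=\coprod_JG/P_J$ be the compact space of all parabolic subgroups of $G$. The lines $\omega_P$ within one conjugacy class are canonically identified. Suppose that $P\subset P'$ and $d(P)=d(P')+1$, and let $\chi\in X^*(P)$ be the determinant of $\Lie U_P/\Lie U_{P'}$. We map $\omega_{P'}\to\omega_P$ by sending an integral generator $o$ to the integral generator that is a positive multiple of $o\wedge\chi$. We also have the projection $\pi_{U_{P'}}\to\pi_{U_P}$.

\begin{dfn}
For $\pi\in\mc M(\tilde G)$ let $Y_G^k(\pi)$ be the space of sections
\[ P\mapsto s(P)\in\pi_{U_P}\otimes\omega_P\qquad(P\in\mc T_G,\ d(P)=k) \]
that are locally of the form $P\mapsto[v]\otimes o$ with $v\in\pi$. The differential is given by letting $(\partial s)(P)$ be the sum of the images of the $s(P')$, for $P'\supset P$ as above. The group $\tilde G$ acts by $(xs)(P)=x\cdot s(x^{-1}Px)$.
\end{dfn}

Let us compare this with the usual definition. Put $X_J=i_{P_J}r_{P_J}$ and $\Lambda_J=\det\C^{S\sm J}$. The formula $f(g)=g\cdot s(g^{-1}P_Jg)$ identifies the sections over $G/P_J$ with $X_J(\pi)\otimes\omega_{P_J}$. The fundamental weights indexed by $S\sm J$ are a basis of $(X^*(P_J)/X^*(G))\otimes\Q$. Comparing orientations gives $\omega_{P_J}=\omega_G\otimes\Lambda_J$, and turns our maps between these lines into $o\mapsto o\wedge e_\alpha$. Thus
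\begin{equation} \label{eq:aub}
Y_G^{d(G)+k}(\pi)=\omega_G\otimes\bar Y^k(\pi),\qquad\bar Y^k(\pi)=\bigoplus_{|S\sm J|=k}X_J(\pi)\otimes\Lambda_J,
\end{equation}
and $\bar Y$ is Aubert's complex. An element $n\in\tilde N$ acts on $\bar Y$ by permuting the $e_\alpha$ and sending $f$ to $g\mapsto\pi(n)f(n^{-1}gn)$. This is the action defined in \cite[\S3.1]{CK26}.

On $\mc M^d(\tilde G)$ we have $Y_G^k=0$ for $k>d$, and $D_A^{\tilde G}$ is by definition the cohomology of $\bar Y$ in its top degree $d-d(G)$. We will work with
\[ D=D^G:=H^d(Y_G)=\omega_G\otimes D_A^{\tilde G}. \]
The underlying space of $D\pi$ depends only on $\pi|_G$, so we omit the tilde.

\subsection{Parabolic restriction of the complex}

\begin{pro} \label{pro:res}
Let $\tilde Q=\tilde LV$ be a parabolic subgroup of $\tilde G$. A Haar measure on $V$ determines isomorphisms of $\tilde L$-representations, functorial in $\pi\in\mc M(\tilde G)$,
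\[ \rho_Q:r_{\tilde Q}H^k(Y_G(\pi))\to H^k(Y_L(r_{\tilde Q^-}\pi)). \]
\end{pro}

\begin{proof}
Write $Y=Y_G(\pi)$. The map $P\mapsto P\cap L$ identifies $\{P\subset Q^-\}$ with $\mc T_L$. It respects $d(P)$, the lines $\omega_P$ and the maps between them, so the sections over this set form the complex $Y_L(\pi_{V^-})$.

Let $\mc O_Q$ be the set of those $P$ that lie in some parabolic subgroup opposite to $Q$. It is the preimage of the big cell of $G/Q^-$. So it is open, and conjugation gives a homeomorphism $V\times\mc T_L\to\mc O_Q$. It is also stable under shrinking $P$. The sections supported in $\mc O_Q$ therefore form a $\tilde Q$-stable subcomplex $Y'\cong\mc C_c^\infty(V)\otimes Y_L(\pi_{V^-})$, on which $V$ acts by translation. The map
\begin{equation} \label{eq:int}
s\mapsto\int_V(v^{-1}s)|_{\mc T_L}\,dv
\end{equation}
is an $\tilde L$-isomorphism $Y'_V\to\delta_Q\otimes Y_L(\pi_{V^-})$. After twisting by $\delta_Q^{-1/2}$ its target is $Y_L(r_{\tilde Q^-}\pi)$. Since taking coinvariants is exact, it remains to prove that $(Y/Y')_V$ is acyclic.

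The sets $\mc O_Q\cup\{P:\dim(P\cap Q)\leq n\}$ are open, $Q$-stable, and stable under shrinking $P$. They filter $Y/Y'$ by subcomplexes. By the Bruhat decomposition, the $n$-th graded piece is the sum of the spaces $\ind_{P\cap Q}^Q(\pi_{U_P}\otimes\omega_P)$ over the finitely many $Q$-orbits of $P\notin\mc O_Q$ with $\dim(P\cap Q)=n$. As the groups $P\cap Q$ are connected, its differential involves only those pairs $P\subset P'$ with $P\cap Q=P'\cap Q$.

The group $R(P)=(P\cap Q)U_P$ is a parabolic subgroup contained in $P$, with unipotent radical $(P\cap V)U_P$ \cite[4.4]{BoT65}. It has the same intersection with $Q$ as $P$. If $R(P)\in\mc O_Q$, then $P\cap V=1$ and so $P=R(P)$. Hence $R$ preserves the complement of $\mc O_Q$. For a pair $P\subset P'$ as above we have $R(P')\subset R(P)\subset P$. This gives $U_P\subset R(P')$, and so $R(P)=R(P')$. The graded complex is thus a direct sum of complexes $\ind_{R\cap Q}^QW$, where $R=R(R)\notin\mc O_Q$ and
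\[ W=\bigoplus_{P\supset R,\ P\cap Q=R\cap Q}\pi_{U_P}\otimes\omega_P. \]
Inducing in stages through $(R\cap Q)V$ shows that $(\ind_{R\cap Q}^QW)_V$ is compactly induced from a twist of
\[ W_{R\cap V}=\pi_{U_R}\otimes\bigoplus_P\omega_P. \]

To see that this is acyclic, choose a maximal split torus in $R\cap Q$ and simple roots $S$ for which $R=P_I$. The roots of $Q$ are those that are non-negative on some cocharacter $\nu$. Since $R=(R\cap Q)U_R$, the elements of $I$ vanish on $\nu$. Therefore $P_J\supset R$ satisfies $P_J\cap Q=R\cap Q$ exactly when
\[ J\sm I\subset S^+:=\{\alpha\in S:\langle\alpha,\nu\rangle>0\}. \]
So $\bigoplus_P\omega_P$ is, up to a shift, the augmented cochain complex of the simplex with vertex set $S^+$. It is acyclic unless $S^+$ is empty. In that case $R$ would lie in the parabolic subgroup defined by $-\nu$, contrary to $R\notin\mc O_Q$.
\end{proof}

\begin{cor} \label{cor:exact}
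On $\mc M^d(\tilde G)$ the complex $Y_G$ has cohomology only in degree $d$. The functor $D$ is exact and commutes with direct sums, and $\rho_Q$ is an isomorphism $r_{\tilde Q}D^G\to D^Lr_{\tilde Q^-}$.
\end{cor}

\begin{proof}
If $d(Q)=d$, then $Y_L(r_{Q^-}\pi)$ is concentrated in degree $d$. So the first claim follows from \eqref{eq:detect}. The rest follows because each $Y_G^k$ is exact and commutes with direct sums.
\end{proof}

These isomorphisms are transitive. Let $P=MU\subset Q=LV$ with $M\subset L$, and give $U=V(U\cap L)$ the product measure. Then $\mc O_P\subset\mc O_Q$, and \eqref{eq:int} takes sections supported in $\mc O_P$ to sections supported in $\mc O_{P\cap L}$. Fubini's theorem gives
\begin{equation} \label{eq:trans}
\rho_P(\pi)=\rho_{P\cap L}(r_{Q^-}\pi)\circ r_{P\cap L}(\rho_Q(\pi)).
\end{equation}

\subsection{The square of $D$}

Choose Haar measures on all Levi subgroups of $G$, including $G$, compatibly with conjugation by $\tilde G$. This is possible because a Levi subgroup is unimodular and has finite index in its normalizer. For $Q=LV$ take measures on $V$ and $V^-$ for which the decomposition $\Lie G=\Lie V\oplus\Lie L\oplus\Lie V^-$ preserves measures, and put
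\[ \theta_Q(\pi)=D^L(\rho_{Q^-}(\pi))\circ\rho_Q(D\pi):\ r_QD^2\pi\to(D^L)^2r_Q\pi. \]
This isomorphism depends only on the product of the two measures, which is fixed. We make the same definition inside each Levi subgroup. From \eqref{eq:trans} and the functoriality of $\rho_{P\cap L}$ we get
\begin{equation} \label{eq:trans2}
\theta_P(\pi)=\theta_{P\cap L}(r_Q\pi)\circ r_{P\cap L}(\theta_Q(\pi)).
\end{equation}

Now let $\pi\in\mc M^d(\tilde G)$ and $P=MU$ with $d(P)=d$. On $\mc M^d(M)$ the functor $D^M$ is tensoring with $\omega_M$, so its square is the identity. Thus $\theta_P$ is an isomorphism $r_PD^2\pi\to r_P\pi$. By construction, an element $x\in\tilde G$ carries the map attached to $(M,P)$ to the one attached to $x(M,P)x^{-1}$. Taking $x\in U$ shows that $\theta_P$ does not depend on $M$, and we have
\begin{equation} \label{eq:equiv}
x\circ\theta_P\circ x^{-1}=\theta_{xPx^{-1}}\qquad(x\in\tilde G).
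\end{equation}

\begin{thm} \label{thm:square}
For $\pi\in\mc M^d(\tilde G)$ there is a unique $G$-homomorphism $\theta:D^2\pi\to\pi$ such that $r_P(\theta)=\theta_P$ whenever $d(P)=d$. It is a $\tilde G$-isomorphism and is functorial in $\pi$.
\end{thm}

\begin{proof}
Let $X$ be the sum of the functors $X_J$ with $d(P_J)=d$. The adjunction map $\pi\to X(\pi)$ is injective, by \eqref{eq:detect} applied to its kernel. Its cokernel $E(\pi)$ is therefore an exact functor of $\pi$. By Frobenius reciprocity the $\theta_{P_J}$ define a functorial map $D^2\pi\to X(\pi)$. In view of \eqref{eq:equiv}, a map $\theta$ as in the statement is the same as a factorization of this map through $\pi$. So $\theta$ exists if and only if the composition
\[ e_\pi:D^2\pi\to E(\pi) \]
is zero, and it is then unique and functorial. It is bijective by \eqref{eq:detect}, and it commutes with $\tilde G$ by uniqueness and \eqref{eq:equiv}. We are left with proving $e_\pi=0$, and for this we may assume $\tilde G=G$.

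\emph{Step 1: reduction to general position.} By Fact \ref{fct:ber}(2) it suffices to treat $\Pi=i_P(\sigma\otimes A)$, where $A=\C[M/M^1]$. For a compact open subgroup $K$, the $A$-module $E(\Pi)^K$ is finitely generated by Fact \ref{fct:geo}. It is torsion-free, because $\Pi$ is and $E$ is exact. Hence it embeds in a free $A$-module. If $\chi$ is an unramified character of $M$ with maximal ideal $\mathfrak m_\chi\subset A$, then exactness also gives
\[ E(\Pi)/\mathfrak m_\chi E(\Pi)=E(i_P(\sigma\chi)). \]
Therefore $e_\Pi=0$ as soon as $e_{i_P(\sigma\chi)}=0$ for a Zariski dense set of $\chi$.

The $\chi$ for which $\sigma\chi$ is unitary are Zariski dense. An element $w\neq1$ of $N_G(M)/M$ acts non-trivially on the split center of $M$, so it fixes the central character of $\sigma\chi$ only for $\chi$ in a proper subvariety. We may thus assume that $\pi=i_P\sigma$, where $\sigma$ is unitary and the $w\sigma$ are pairwise non-isomorphic.

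\emph{Step 2: reduction to scalars.} Non-isomorphic irreducible supercuspidal representations have no extensions, so Fact \ref{fct:geo} gives $r_{P'}\pi\cong\bigoplus_ww\sigma$ for all $P'\in\mc P(M)$. In particular $\mathrm{End}_G(\pi)=\C$, and the unitary representation $\pi$ is irreducible. Since $r_PD\pi\cong r_{P^-}\pi$ maps onto $\sigma$, there is a surjection $u:D\pi\to\pi$. For every $P'$ with $d(P')=d$ the representations $r_{P'}D\pi$ and $r_{P'}\pi$ have the same finite length. So $u$ is an isomorphism by \eqref{eq:detect}.

Put $\theta'=u\circ D(u):D^2\pi\to\pi$. From now on let $P$ vary over $\mc P(M)$, and let $c(P)$ be the scalar by which the automorphism $\theta_P\circ r_P(\theta')^{-1}$ of $r_P\pi$ acts on the summand $\sigma$. By \eqref{eq:equiv} it acts on $w\sigma$ by $c(w^{-1}Pw)$. If $c(P)$ is a constant $c$, then $\theta=c\theta'$ has the required property.

\emph{Step 3: opposite parabolic subgroups.} Trivialize $\omega_M$ by an integral generator, and use the same measures on $U$ and $U^-$ to compute $\theta_P$ and $\theta_{P^-}$. Put
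\[ a_P=\rho_P(\pi)\circ r_P(u)^{-1}:r_P\pi\to r_{P^-}\pi. \]
The functoriality of $\rho_P$ says that $r_{P^-}(u)\circ\rho_P(D\pi)=\rho_P(\pi)\circ r_P(Du)$. Hence
\[ \theta_P=\rho_{P^-}(\pi)\circ\rho_P(D\pi)=a_{P^-}\circ a_P\circ r_P(\theta'). \]
So $c(P)$ and $c(P^-)$ are the scalars by which $a_{P^-}a_P$ and $a_Pa_{P^-}$ act on $\sigma$. These two maps are conjugate under $a_P$, and therefore $c(P)=c(P^-)$. This proves the theorem, on all of $\mc M^d(G)$, when $d-d(G)\leq1$, since then $\mc P(M)=\{P,P^-\}$.

\emph{Step 4: the general case.} Any two members of $\mc P(M)$ are joined by a chain of adjacent ones. So it is enough to compare $P_1,P_2\in\mc P(M)$ that lie in a common $Q=LV$ with $M\subset L$ and $d(L)=d-1$. By Step 3 the theorem holds for $L$, and gives $\theta^L:(D^L)^2r_Q\pi\to r_Q\pi$. By \eqref{eq:trans2}, the automorphism
\[ \phi=\theta^L\circ\theta_Q\circ r_Q(\theta')^{-1} \]
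of $r_Q\pi$ satisfies $r_{P_j\cap L}(\phi)=\theta_{P_j}\circ r_{P_j}(\theta')^{-1}$ for $j=1,2$. The representation $\tau=i_{P_1\cap L}\sigma$ of $L$ is irreducible, as in Step 2. The space $\Hom_L(r_Q\pi,\tau)=\Hom_M(r_{P_1}\pi,\sigma)$ is a line, spanned by a surjection $q$. Thus $q\phi=cq$ for a scalar $c$. Apply $r_{P_j\cap L}$ to this identity. Since $\sigma$ occurs in $r_{P_j\cap L}\tau$ for both $j$, we obtain $c(P_1)=c=c(P_2)$.
\end{proof}

\section{Cohomological duality} \label{sec:coh}

\subsection{A resolution of the Hecke algebra}

Let $\mc C(G)$ be the space of functions on $G$ that are bi-invariant under some compact open subgroup, and let $\mc H\subset\mc C(G)$ consist of those with compact support. The group $\Gamma=\{(x,y)\in\tilde G\times\tilde G:xG=yG\}$ acts on both by $((x,y)f)(g)=f(x^{-1}gy)$.

Choose a finite set $\Xi\subset X^*(G)\sm\{0\}$ that spans $X^*(G)\otimes\Q$ and is stable under $\tilde G$ and $-1$. For $I\subset S\sqcup\Xi$ and $t>0$ put
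\[ G_I(t)=\{g\in G:h^G_\xi(g)>t\text{ for all }\xi\in I\}. \]
Define the space of \emph{germs} $\mc C_I(G)$ as the quotient of $\mc C(G)$ by the functions that vanish on some $G_I(t)$. By Fact \ref{fct:car}, the group $G\times G$ acts on $\mc C_I(G)$, and for $n\in\tilde N$ the element $(n,n)$ maps $\mc C_I(G)$ to $\mc C_{nI}(G)$. We obtain a complex of $\Gamma$-modules
\[ \mc C^k=\bigoplus_{|I|=k}\mc C_I(G)\otimes\det\C^I, \]
whose differential is the sum of the projections $\mc C_I(G)\to\mc C_{I\cup\{\xi\}}(G)$ tensored with $o\mapsto o\wedge e_\xi$.

\begin{lem} \label{lem:resol}
The complex $\mc C^\bullet$ is a resolution of $\mc H$.
\end{lem}

\begin{proof}
It is the direct limit over $t$ of the analogous complexes with terms $\mc C(G)|_{G_I(t)}$. Fix $t$, and partition $G$ into finitely many $K_0$-bi-invariant pieces according to the set $\{\xi:h^G_\xi(g)>t\}$. Over each piece we have the augmented cochain complex of the simplex on this set, with coefficients in the functions on the piece. It is acyclic unless the set is empty. The piece belonging to the empty set is compact, and these pieces exhaust $G$ as $t$ grows.
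\end{proof}

\subsection{Germs as induced representations}

Call $I$ \emph{pointed} if some linear form on $X^*(G)\otimes\R$ is positive on $I\cap\Xi$. Otherwise $0$ is a convex combination of $I\cap\Xi$, so $G_I(t)$ is empty and $\mc C_I(G)=0$.

Let $I$ be pointed, let $J=S\sm I$, and let $P=P_J=MU$. Define $M_I(t)$ and $\mc C_I(M)$ as above, using the functions $h^M_\xi$. An element of $M_0$ that is dominant for $M$ and lies in $M_I(t)$ is dominant for $G$. Hence
\begin{equation} \label{eq:KMK}
G_I(t)=K_0M_I(t)K_0.
\end{equation}
Moreover, for $m\in M_I(t)$ and $t\to\infty$ we have
\begin{equation} \label{eq:contract}
m^{-1}um\to1\quad\text{and}\quad mu^-m^{-1}\to1,
\end{equation}
uniformly in $m$ and in $u\in U$, $u^-\in U^-$ ranging over compact sets. So for $f\in\mc C(G)$ the functions $f(um)$, $f(m)$ and $f(mu^-)$ of $m$ have the same germ. In other words, restriction $\mc C_I(G)\to\mc C_I(M)$ is equivariant for $P\times P^-$, acting on the target through $M\times M$.

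\begin{lem} \label{lem:germ}
The resulting map $\gamma:\mc C_I(G)\to\Ind_{P\times P^-}^{G\times G}\mc C_I(M)$ is bijective.
\end{lem}

\begin{proof}
By definition $\gamma(f)(x,y)$ is the germ of $m\mapsto f(x^{-1}my)$. Injectivity follows from \eqref{eq:KMK}, because $f$ has only finitely many translates under $K_0\times K_0$.

Let $K$ be as in Fact \ref{fct:car} and let $\phi\in\mc C(M)$ be bi-invariant under $K_M$. Consider the $K\times K$-fixed vector in the target that is supported on $PK\times P^-K$ and whose value at $(1,1)$ is the germ of $\phi$. The translates of such vectors span the target, so it is enough to find a preimage of this one.

Take $t$ so large that $m^{-1}K_Um\subset K_U$ and $mK_{U^-}m^{-1}\subset K_{U^-}$ for all $m\in M_I(t)$. For these $m$ we have $KmK=K_{U^-}(K_MmK_M)K_U$. Define $f(u^-mu)=\phi(m)$ on $K_{U^-}M_I(t)K_U$, and $f=0$ elsewhere. Then $f$ is bi-invariant under $K$, and $\gamma(f)(1,1)$ is the germ of $\phi$.

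Suppose that $\gamma(f)(x,y)\neq0$. Then there are $m_j\in M_I(j)$ with $x^{-1}m_jy\in KM_I(t)K$. Every element of $KM_I(t)K$ maps the compact open subset $\Omega=KP/P=K_{U^-}P/P$ of $G/P$ into itself. As the big cell is dense, there is $p\in\Omega$ with $yp\in U^-P/P$. By \eqref{eq:contract} the points $x^{-1}m_jyp\in\Omega$ converge to $x^{-1}P$. Hence $x\in PK$. The same argument for the inverses, acting on $G/P^-$, gives $y\in P^-K$.
\end{proof}

\subsection{Comparison with the Aubert involution}

Let $\pi\in\mc R(\tilde G)$. Finite generation and projectivity can be tested on the finite index subgroup $G$, the latter by averaging a splitting. So by Fact \ref{fct:ber}(3) there is a finite resolution $Z_\bullet\to\pi$ by finitely generated projective representations of $\tilde G$.

For a $\Gamma$-module $W$ we form $\Hom_G(Z,W)$ with respect to $1\times G$, and let $x\in\tilde G$ act on it by $(x\psi)(v)=(x,x)\psi(x^{-1}v)$. If $Z$ is finitely generated, then taking matrix coefficients $g\mapsto\lambda(gv)$ gives
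\begin{equation} \label{eq:coef}
Z^\vee=\Hom_G(Z,\mc C(G)).
\end{equation}
Let $\tilde{\mc H}=\mc C_c^\infty(\tilde G)$ and $Z^*=\Hom_{\tilde G}(Z,\tilde{\mc H})$. Here we use right translation to form $\Hom$ and let $\tilde G$ act by left translation; the opposite convention is equivalent under $g\mapsto g^{-1}$. By Frobenius reciprocity, restricting functions to $G$ is a bijection $Z^*\to\Hom_G(Z,\mc H)$. It commutes with $\tilde G$, because $\psi(v)(x^{-1}g)=\psi(x^{-1}v)(x^{-1}gx)$ for $\psi\in Z^*$. Thus $\Hom_G(Z_\bullet,\mc H)$ computes the representations $\Ext^k_{\tilde G}(\pi,\tilde{\mc H})$.

\begin{lem} \label{lem:ext}
Let $I$ be pointed and $J=S\sm I$. The complex $\Hom_G(Z_\bullet,\mc C_I(G))$ has cohomology only in degree $0$, and there is a functorial isomorphism
\[ \Hom_G(\pi,\mc C_I(G))\cong X_J(\pi^\vee). \]
These isomorphisms respect the action of $\tilde G$ and the projections attached to inclusions $I\subset I'$ of pointed sets.
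\end{lem}

\begin{proof}
Lemma \ref{lem:germ}, Frobenius reciprocity, and the finite generation of the $Z_j$ give
\[ \Hom_G(Z_\bullet,\mc C_I(G))=\Ind_P^G\Hom_M((Z_\bullet)_{U^-},\mc C_I(M)). \]
The Jacquet functor has an exact right adjoint, so $(Z_\bullet)_{U^-}$ is a resolution of $\pi_{U^-}$ by finitely generated projectives.

Let $\mc N$ be the kernel of $\mc C(M)\to\mc C_I(M)$. Since $I$ is pointed, there is $z$ in the split center of $M$ with $|\xi(z)|>1$ for all $\xi\in I$. Then $M_I(t)z\subset M_I(t)$, and each sequence $mz^n$ eventually enters $M_I(t)$. So the action of $\C[z]$ on $\mc N$ by right translation extends to $\C[[z]]$. On the other hand $\pi_{U^-}$ has finite length, so it is killed by a polynomial in $z$ with non-zero constant term. This polynomial is central and acts invertibly on $\mc N$. It follows that $\Ext^k_M(\pi_{U^-},\mc N)=0$ for all $k$.

We may therefore replace $\mc C_I(M)$ by $\mc C(M)$ without changing the cohomology. By \eqref{eq:coef} for $M$, that cohomology is $\Ind_P^G(\pi_{U^-})^\vee$ in degree $0$. By Fact \ref{fct:cas} this is $\Ind_P^G(\pi^\vee)_U=X_J(\pi^\vee)$.

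Let $s$ be the section that corresponds to $\psi\in\Hom_G(\pi,\mc C_I(G))$. By construction, $s(P)$ determines and is determined by the germs of the functions $\psi(v)|_M$. If $\psi$ is given by the matrix coefficients of $\lambda\in\pi^\vee$, then evaluating at $z^n$ shows that $s(P)=[\lambda]$. Hence, for any $\psi$,
\[ s(P)=[\lambda]\iff\text{for each $v$, }\ \psi(v)(m)=\lambda(mv)\text{ on }M_I(t)\text{ for }t\gg0. \]
This condition is respected by conjugation by $\tilde N$. It persists when $I$ is enlarged to $I'$, with Levi subgroup $M'$, because $M'_{I'}(t)\subset M_I(t)$. As our isomorphisms are $G$-equivariant, this proves the last assertion.
\end{proof}

\begin{thm} \label{thm:ext}
For $\pi\in\mc R(\tilde G)$ and all $k$ there are functorial $\tilde G$-isomorphisms
\[ \Ext^k_{\tilde G}(\pi,\tilde{\mc H})\cong H^k(Y_G(\pi^\vee)). \]
\end{thm}

\begin{proof}
Apply Lemmas \ref{lem:resol} and \ref{lem:ext} to the double complex $\Hom_G(Z_\bullet,\mc C^\bullet)$. They identify the left side with the $k$-th cohomology of
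\[ \Hom_G(\pi,\mc C^\bullet)=\mc E^\bullet\otimes\bar Y^\bullet(\pi^\vee),\qquad\mc E^j=\bigoplus_{I\subset\Xi\text{ pointed},\ |I|=j}\det\C^I. \]
The open hemispheres $\{\xi>0\}$, $\xi\in\Xi$, cover the sphere of rays in $\Hom(X^*(G),\R)$. The intersection of those in a non-empty set $I$ is contractible if $I$ is pointed, and empty otherwise. So $\mc E^\bullet$ is the augmented \v Cech complex of a good cover, and $H^j(\mc E^\bullet)$ is the reduced cohomology of the sphere in degree $j-1$. As a representation of $\tilde G$, this is $\omega_G$ for $j=d(G)$ and zero otherwise. (If $d(G)=0$, then simply $\mc E^\bullet=\C$.) Now use \eqref{eq:aub}.
\end{proof}

\subsection{Proof of the Main Theorem}

Fix $d$ and let $\pi\in\mc M^d(\tilde G)$. Recall that $D_A^{\tilde G}=\omega_G\otimes D$, and note that $D$ commutes with twisting by characters of $\tilde G/G$.

By Theorem \ref{thm:square}, $D$ is an equivalence and is its own inverse. In particular it preserves irreducibility and finite length. By Corollary \ref{cor:exact} we have $r_{\tilde P}D^G\cong D^Mr_{\tilde P^-}$ for every $\tilde P$. Passing to right adjoints gives $D^Gi_{\tilde P}\cong i_{\tilde P^-}D^M$. This proves (1), (4), (5) and (6) for $D_A^{\tilde G}$, while (7) and (8) hold by its definition. So far no finiteness assumption was needed.

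Now let $\pi$ have finite length. By Theorem \ref{thm:ext} and Corollary \ref{cor:exact}, $\Ext^k_{\tilde G}(\pi,\tilde{\mc H})$ vanishes for $k\neq d$. The group in degree $d$ is by definition $D_B^{\tilde G}(\pi)$, and we obtain
\[ D_B^{\tilde G}(\pi)\cong D(\pi^\vee). \]
This is (3). Properties (4)--(8) for $D_B^{\tilde G}$ now follow from those of $D$, from \eqref{eq:cas}, and from $(i_{\tilde P}\sigma)^\vee\cong i_{\tilde P}(\sigma^\vee)$.

A finitely generated projective $Z$ is a summand of a finite sum of representations $\ind_K^{\tilde G}\mathbf 1$ with $K$ compact open. Hence $Z^*$ is again finitely generated projective, and $Z\to Z^{**}$ is bijective. So $Z_\bullet^*$ is a bounded complex of projectives whose only cohomology is $D_B^{\tilde G}(\pi)$, in degree $d$. Dualizing once more gives
\[ \pi=H_0(Z_\bullet^{**})=\Ext^d_{\tilde G}(D_B^{\tilde G}(\pi),\tilde{\mc H})=(D_B^{\tilde G})^2(\pi), \]
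which completes (1).

The last identity reads $D(D(\pi^\vee)^\vee)\cong\pi$. Applying $D$ and then the contragredient yields $D(\pi^\vee)\cong(D\pi)^\vee$. This gives (2) for both functors. \qed

\section{Examples} \label{sec:ex}

\subsection{The sign characters} \label{sub:signs}

The following computations do not use the Main Theorem.

Let $\tilde G=\mathbb G_m\rtimes\Z/2$, with $\Z/2$ acting by inversion. The trivial representation is supercuspidal, and $D_A^{\tilde G}(\mathbf 1)=\mathbf 1$. However,
\[ D_B^{\tilde G}(\mathbf 1)=\Ext^1_{F^\times}(\mathbf 1,\mc C_c^\infty(F^\times))=H^1(\Z,\C[\Z])=H^1_c(\R,\C), \]
and inversion acts on this line by $-1$. So $\omega_G$ cannot be dropped from (3) or (7).

Next let $\tilde G=(\mathrm{SL}_2\times\mathrm{SL}_2)\rtimes\Z/2$, where the generator $n$ swaps the factors, and let $\tilde P=P_0\rtimes\Z/2$. Then $D_A^{\tilde G}(\mathbf 1)=(\mathrm{St}\boxtimes\mathrm{St})\otimes\Lambda_\varnothing$, where $\mathrm{St}$ is the Steinberg representation. The element $n$ exchanges the two copies of $\mathrm{St}$ and acts by $-1$ on $\Lambda_\varnothing$. The Jacquet module of $\mathrm{St}$ is a line, so $n$ acts by $-1$ on $r_{\tilde P^-}D_A^{\tilde G}(\mathbf 1)$. It acts by $+1$ on $D_A^{\tilde M}r_{\tilde P}(\mathbf 1)$. So $\omega_G\omega_M$ cannot be dropped from (5), nor, by adjunction, from (4).

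\subsection{A remark on uniqueness}

In \cite[\S2.6, \S3.8]{CK26} it is also asserted that the two families of exact functors are determined by (4), (5), (7) and compatibility with the Bernstein decomposition and the adjunction maps. As formulated there, this fails already for $G=\mathrm{SL}_2$.

Assume that the residual characteristic is odd, and let $c$ be a non-square unit. Let $\Phi$ be the identity on the supercuspidal blocks, and the twist by $\mathrm{Ad}(\mathrm{diag}(c,1))$ on the others. This automorphism fixes the diagonal torus pointwise and preserves both root subgroups with their Haar measures. So $\Phi$ preserves each block, and for both Borel subgroups $P$ containing this torus we have $\Phi i_P\cong i_P$ and $r_P\Phi\cong r_P$, compatibly with the maps of both adjunctions. Composing $D_A^G$ or $D_B^G$ with $\Phi$ therefore keeps all the listed conditions. But if $\chi$ is a ramified quadratic character, then $\chi(c)=-1$, and $\Phi$ exchanges the two non-isomorphic summands of $i_P\chi$. Hence $D_A^G\Phi\not\cong D_A^G$ and $D_B^G\Phi\not\cong D_B^G$.

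\begin{thebibliography}{BBK18}
\bibitem[YS26]{YS26} The work on connected groups cited under this label in \cite{CK26}. Our description of it follows the account given there.
\end{thebibliography}

\end{document}
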